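\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
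\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hdeg}{\widehat{\deg}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\div}{\mathrm{div}}

\begin{document}
\title{Modular Heights of Subvarieties of Unitary Shimura Varieties: The Northcott Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a unitary Shimura variety of signature $(n,1)$, over any CM field and at any level, contains only finitely many special subvarieties of positive dimension and bounded modular height. More generally, the positive-dimensional subvarieties of bounded height have only finitely many special closures. No bound is imposed on degrees or on fields of definition.

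We deduce this from a theorem on arbitrary families of abelian varieties: along subvarieties of bounded height of the base, there are only finitely many possibilities for the unitary part of the monodromy representation. The proof lifts curves to flag bundles, and then sieves them with divisors that exist only in positive characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper proves a Northcott property for modular heights. The modular height of a Shimura variety is the normalized arithmetic self-intersection number of its Hodge bundle. It has been expressed by logarithmic derivatives of L-functions for modular curves by Bost and K\"uhn \cite{Kuh}, for Shimura curves by Kudla--Rapoport--Yang \cite{KRY} and Yuan \cite{Yuan}, for orthogonal Shimura varieties by H\"ormann \cite{Hor}, and for unitary Shimura varieties by Bruinier--Howard \cite{BH} and Guo \cite{Guo1,Guo2,Guo3}.

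The discriminants in these formulas suggest that the modular height has the finiteness property expected of a height: it should tend to infinity along any sequence of distinct special subvarieties of a fixed Shimura variety. We prove this for all special subvarieties of positive dimension in the unitary Shimura varieties of \cite{BH,Guo3}. It turns out that the phenomenon is not confined to the special subvarieties themselves. Every positive-dimensional subvariety which is Hodge generic in a complicated special subvariety has large height.

\subsection{Main theorem for unitary Shimura varieties}
Let $E/F$ be a CM extension, where $F=\QQ$ is allowed. Let $V$ be a Hermitian space over $E$ with signature $(n,1)$ at one archimedean place $\iota$ and $(n+1,0)$ at the others. Denote by $\BB\subset\BP(V_\iota)$ the ball of negative lines, and by
\begin{equation*}
    X=\Gamma\backslash\BB
\end{equation*}
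the quotient by a congruence subgroup of $\mathrm U(V)$. This is a connected component of a unitary Shimura variety, and we view it as a variety over $\Qb\subset\CC$.

Embed the Baily--Borel compactification of $X$ in a projective space by a power $L^k$ of the Hodge bundle. For a subvariety $Y\subset X$ of dimension $d$, put
\begin{equation*}
    h(Y)=\frac{\hdeg Y}{\deg Y},
\end{equation*}
where $\hdeg Y$ is the projective height of the closure of $Y$; see Section \ref{Heights}. If $X$ is compact and $\overline{\mathcal L}$ is an integral model of $L$ with the Petersson metric, then the modular height $\overline{\mathcal L}^{d+1}\cdot Y/L^d\cdot Y$, normalized by the degree of the base field, equals $h(Y)/k+O(1)$ uniformly in $Y$. So the two heights are interchangeable in what follows.

Denote by $\langle Y\rangle$ the \textit{special closure} of $Y$, i.e., the smallest special subvariety of $X$ containing $Y$.

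\begin{theorem}\label{main}
For every $B\in\RR$ there is a finite set $\CF_B$ of special subvarieties of $X$ with the following property. If $Y\subset X$ is a subvariety over $\Qb$ with $\dim Y\ge1$ and $h(Y)\le B$, then $\langle Y\rangle\in\CF_B$.
\end{theorem}

The classical Northcott theorem does not apply here. For large $B$, the subvarieties of height at most $B$ include complete intersections of arbitrarily large degree, defined over arbitrarily large fields.

\begin{corollary}\label{Northcott}
Let $B\in\RR$.
\begin{enumerate}[(1)]
    \item Only finitely many special subvarieties of $X$ of positive dimension have height at most $B$.
    \item There is a finite set $\CF$ of special subvarieties such that, for every special subvariety $Z$, all but finitely many points of $Z(\Qb)$ of height at most $B$ lie on members of $\CF$ contained in $Z$. In particular, all but finitely many special curves have only finitely many algebraic points of height at most $B$.
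\end{enumerate}
\end{corollary}

This is opposite to the situation in tori and abelian varieties, where all special subvarieties have canonical height zero.

\subsection{Main theorem for families of abelian varieties}
Now let $X\subset\BP^N$ be any smooth quasi-projective variety over $\Qb$, and let $\pi:A\to X$ be an abelian scheme. Denote by $H$ a fiber of $R^1\pi_*\CC$ and by $\Gamma\subset\mathrm{GL}(H)$ the monodromy group. For a subvariety $Y\subset X$, define the \textit{unitary part}
\begin{equation*}
    U(Y)=\{v\in H:\ \text{the orbit of $v$ under $\pi_1(Y^{\mathrm{sm}}(\CC))$ is bounded}\}.
\end{equation*}
It is a subspace of $H$, well defined up to the action of $\Gamma$. Its rational vectors form the cohomology of the isotrivial part of $A|_Y$.

\begin{theorem}\label{main abelian}
For every $B\in\RR$, the subspaces $U(Y)$, where $Y\subset X$ runs over the subvarieties over $\Qb$ with $h(Y)\le B$, form finitely many $\Gamma$-orbits.
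\end{theorem}

\begin{corollary}\label{fixed part}
Let $B\in\RR$.
\begin{enumerate}[(1)]
    \item Fix a polarization of $A$. The degree of the isotrivial part of $A|_Y$ is bounded as $Y$ runs over the subvarieties of height at most $B$.
    \item On a unitary Shimura variety of arbitrary signature, only finitely many positive-dimensional components of Kudla's special cycles have height at most $B$.
\end{enumerate}
\end{corollary}

We now compare these results with earlier work. The explicit formulas quoted above treat particular lattices and levels, and the heights of certain special divisors are computed along the way. They do not reach special subvarieties of arbitrary level, and they give no information on subvarieties that are not special. The growth of heights under Hecke operators on the modular curve is due to Szpiro--Ullmo \cite{SU} and Autissier \cite{Aut}. A conditional Northcott property for CM points was proved by Mocz \cite{Moc}. The equidistribution theorem of Clozel--Ullmo \cite{CU} controls special subvarieties at an archimedean place, but does not bound their heights from below.

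Our results also have limits. They are qualitative: we obtain neither an exact formula nor the logarithmic lower bound that the known formulas suggest. They say nothing about special points. In a general Shimura variety they do not detect special subvarieties without a unitary part, such as Humbert surfaces.

\subsection{Idea of proof and organization}
We reduce to curves. A unitary part on a curve gives a quotient of the Hodge bundle of degree zero. The core of the paper, Theorem \ref{ample}, says that sufficiently general curves of bounded height cannot even have quotients of small degree.

In $\S$ \ref{Curves}, we show that the Harder--Narasimhan filtrations of a fixed vector bundle along curves of bounded height can be approximated by full flags of bounded height. In $\S$ \ref{Sieve}, we prove that curves must have large height if they have negative degree against certain line bundles which are effective modulo $p$, for many primes $p$. In $\S$ \ref{Hodge}, we construct such line bundles from the Verschiebung, and prove Theorem \ref{ample}. In $\S$ \ref{Proofs}, we deduce the results stated above.

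The argument of $\S$ \ref{Sieve} is a form of Gallagher's larger sieve \cite{Gal}. It rests on the divergence of $\sum_p p^{-1}\log p$, as do the algebraicity criteria in \cite{Bos}. The sections in $\S$ \ref{Hodge} are relatives of the partial Hasse invariants on flag spaces \cite{EG,GK}, and our use of them is inspired by the divisibility theorem of Diamond--Kassaei \cite{DK}.

\section{Curves of bounded height}\label{Curves}
The aim of this section is Proposition \ref{flags}, which lifts curves of bounded height to flag bundles. Throughout the paper, varieties are integral and defined over $\Qb$, unless another base is named.

\subsection{Heights}\label{Heights}
\subsubsection*{Basic notations}
Let $Y\subset\BP^N$ be a closed subvariety of dimension $d$, defined over a number field $k$, with closure $\mathcal Y$ in $\BP^N_{\CO_k}$. Using the Fubini--Study metric, put
\begin{equation*}
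    \hdeg Y=\frac{\overline{\CO(1)}^{d+1}\cdot\mathcal Y}{[k:\QQ]}\ge0,\qquad h(Y)=\frac{\hdeg Y}{\deg Y}.
\end{equation*}
We extend $\hdeg$ and $\deg$ linearly to cycles, and apply these notations to locally closed subvarieties by taking closures. For a point, $h$ is the Weil height with Euclidean norms at infinity. The height of a form is the height of its vector of coefficients. For a linear subspace, $h$ is the height of its Pl\"ucker point plus a constant. See \cite{BGS}.

The essential minimum $e(Y)$ is the infimum of the numbers $b$ such that the points of height at most $b$ are Zariski dense in $Y$. We use three standard facts.
\begin{itemize}
    \item[(H1)] (Arithmetic B\'ezout inequality, \cite{BGS}.) If $s$ is a form of degree $t$ which does not vanish on $Y$, then $\hdeg(Y\cdot\div\, s)\le t\,\hdeg Y+h(s)\deg Y$.
    \item[(H2)] (Zhang's inequality, \cite[Theorem 5.2]{Zha}.) We have $e(Y)\le h(Y)\le(d+1)e(Y)$.
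    \item[(H3)] (Absolute Siegel lemma, \cite[Lemme 4.7]{DP}.) A nonzero subspace $T\subset\Qb^R$ defined by linear equations of height at most $\eta$ contains a nonzero vector of height at most $R\eta/\dim T+\log R+1$.
\end{itemize}

We call a hyperplane \textit{cyclotomic} if its coefficients are roots of unity. Such hyperplanes have bounded height and are Zariski dense in the dual projective space.

\subsubsection*{Bounded sequences}
A sequence of subvarieties $Y_i$ is \textit{bounded} if $h(Y_i)=O(1)$. For a morphism $\varphi$ of quasi-projective varieties we have $h(\varphi(x))+1\ll h(x)+1$ on points, and the reverse inequality holds if $\varphi$ is quasi-finite. By (H2), the same inequalities hold for subvarieties. Thus boundedness does not depend on the projective embedding, is preserved by taking images, and is preserved by lifting along quasi-finite morphisms.

A sequence of curves in a variety $S$ is \textit{generic} if each proper closed subset of $S$ contains only finitely many of its terms. Every sequence of curves has a subsequence which is generic in some closed subvariety. Indeed, take a minimal closed subset containing infinitely many terms.

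\subsection{Divisors of bounded height}
The following lemma is uniform in $Y$. This is essential, since we have no bound on $\deg Y$.

\begin{lemma}\label{divisor}
Let $P\subset\BP^N$ be a projective variety, $M$ a $\QQ$-line bundle on $P$, and $\gamma>0$. There is a constant $c$ with the following property. If $Y\subset P$ is a closed subvariety with $\dim Y\ge2$ and $\vol(M|_Y)\ge\gamma\deg Y$, then for some $k\ge1$ there is a nonzero $s\in H^0(Y,M^k)$ such that
\begin{equation*}
    \hdeg(\div\, s)\le ck\,(\hdeg Y+\deg Y).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $M$ is a line bundle. Put $d=\dim Y$. Choose $a$ such that $M'=\CO(a)\otimes M^{-1}$ is very ample, and fix an embedding of $P$ by $M'$. By Bertini's theorem, for any $k$ we can choose cyclotomic hyperplanes $u_1,\dots,u_k$ for this embedding which cut out distinct integral schemes $Y_1,\dots,Y_k$ on $Y$. By (H1) and (H2), each $Y_j$ has a dense set of points of height at most $c_1(h(Y)+1)$ in $\BP^N$. Here and below the constants depend only on $P,M,\gamma$.

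The space of sections in $H^0(Y,\CO(ak))$ which vanish on all $Y_j$ is
\begin{equation*}
    T=u_1\cdots u_k\,H^0(Y,M^k).
\end{equation*}
Take $k$ so large that $H^0(Y,\CO(ak))$ has a basis of monomials, and that its dimension $R$ satisfies $R\le2a^d\gamma^{-1}\dim T$ and $\log R+1\le k$. In this basis $T$ is defined by evaluation at the points above. These equations have height at most $akc_1(h(Y)+1)$. By (H3), there is a nonzero $s'=u_1\cdots u_ks\in T$ with $h(s')\le c_2k(h(Y)+1)$. Since $\div\,s\le Y\cdot\div\,s'$, the lemma follows from (H1).
\end{proof}

\subsection{Lifting to flag bundles}
Let $S$ be a projective variety with a very ample line bundle $L$, and let $C_i\subset S$ be a bounded sequence of curves. We pass to subsequences freely.

Let $\CE$ be a vector bundle of rank $n$ on $S$. List the Harder--Narasimhan slopes of $\CE$ on the normalization of $C_i$ with multiplicities, and divide them by $\deg C_i$. These numbers are bounded, because suitable twists of $\CE$ and $\CE^\vee$ are globally generated. So we may assume that they converge to the \textit{limit slopes}
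\begin{equation*}
    \mu_1\ge\dots\ge\mu_n.
\end{equation*}
Their sum is the \textit{limit degree} of $\CE$.

Let $\pi:P\to S$ be a morphism of projective varieties. A \textit{lift} of $(C_i)$ to $P$ is a bounded sequence of curves $C_i'\subset P$ such that $\pi(C_i')=C_i$ and $\deg C_i'\ll\pi^*L\cdot C_i'$. On a lift we normalize degrees by $\pi^*L\cdot C_i'$. Then $\pi^*\CE$ has the same limit slopes as $\CE$, since we are in characteristic zero. Normalizing by $\deg C_i'$ instead would only multiply all limits by one positive constant. A lift of a lift is a lift.

In the next two lemmas, we twist $\CE$ so that $\CE\otimes L^{-1}$ is globally generated. Then $\mu_n\ge1$. The bundle $\BP(\CE)$ of line quotients lies in some $S\times\BP^m$, and the Segre embedding is given by the tautological class $\xi$. The fibers over $S$ are linear spaces. Denote by $Y_i\subset\BP(\CE)$ the preimage of $C_i$. Then $\deg Y_i\asymp\deg C_i$. The sequence $(Y_i)$ is bounded by (H2), because the fiber over a point of bounded height has bounded height.

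\begin{lemma}\label{gap}
If $\mu_r>\mu_{r+1}$, then the Harder--Narasimhan subbundles of rank $r$ define a lift of $(C_i)$ to the Grassmann bundle $\Gr_r(\CE)$.
\end{lemma}
\begin{proof}
Replacing $\CE$ by $\bigwedge^r\CE$, we may assume $r=1$. For large $i$, let $M_i$ be the maximal destabilizing line subbundle on the normalization $\widetilde C_i$, and let $C_i'\subset\Gr_1(\CE)$ be the resulting curve. Since $\deg M_i=O(\deg C_i)$, we have $\deg C_i'\ll\deg C_i$. It remains to bound $h(C_i')$.

Let $Y_i'\subset Y_i$ be the image of $\BP(\CE/M_i)$. On the normalization of $Y_i$, this is a divisor of class $\xi-M_i$. Choose rational numbers $a$ and $\theta\in(0,1)$ with
\begin{equation*}
    \frac{\mu_1+\mu_2}{2}<a<(1-\theta)\mu_1,
\end{equation*}
and put $M=\xi-aL$. In the decomposition
\begin{equation*}
    M=\theta\xi+(1-\theta)(\xi-M_i)+\big((1-\theta)M_i-aL\big),
\end{equation*}
the last term has positive degree on $\widetilde C_i$ for large $i$. Hence $\vol(M|_{Y_i})\ge\theta^n\deg Y_i$.

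A section of $M^k$ on $Y_i$ gives a section of $\Sym^k\CE\otimes L^{-ak}$ on $\widetilde C_i$. The filtration by order of vanishing along $Y_i'$ has graded pieces
\begin{equation*}
    M_i^j\otimes\Sym^{k-j}(\CE/M_i)\otimes L^{-ak}.
\end{equation*}
For large $i$ and $j\le k/2$, all their slopes are negative. So every section of $M^k$ on $Y_i$ vanishes to order greater than $k/2$ along $Y_i'$. Lemma \ref{divisor} now gives $\hdeg Y_i'=O(\deg C_i)$.

Choose a cyclotomic hyperplane section $u$ of $S$ which meets $C_i$ transversally in $\deg C_i$ smooth points, and which avoids a given finite subset of $C_i$. The product of $u$ with a suitable coordinate on $\BP^m$ is a linear form of bounded height which does not vanish on $Y_i'$. By (H1), the heights of the fibers of $Y_i'$ over these points have sum $O(\deg C_i)$. Hence one of these fibers has height $O(1)$. It is a linear space, and the morphism sending a point of $\Gr_1(\CE)$ to the Pl\"ucker point of the corresponding linear space is injective. Thus $C_i'$ has infinitely many points of height $O(1)$, and we conclude by (H2).
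\end{proof}

\begin{lemma}\label{no gap}
Suppose $n\ge2$ and $\mu_1=\dots=\mu_n=\mu$. For every $\delta>0$, there is a lift of $(C_i)$ to $\BP(\CE)$ on which $\xi$ has limit degree in $[\mu,\mu+\delta]$.
\end{lemma}
\begin{proof}
Choose a positive rational number $a$ with $0<\mu-a<\delta/3n$, and $\theta\in(0,1)$ with $(1-\theta)\mu>a$. Put $M=\xi-aL$. For large $i$, the class $M-\theta\xi$ is nef on $Y_i$. Hence $\vol(M|_Y)\ge\theta^n\deg Y$ for every subvariety $Y\subset Y_i$.

Apply Lemma \ref{divisor} to $Y_i$, then to each component of the resulting divisor, and so on. At each stage the cycle of class $M^j\cdot Y_i$ has degree at most $\deg Y_i$. After $n-1$ steps we obtain an effective $1$-cycle $\Xi_i$ with rational coefficients, of class $M^{n-1}\cdot Y_i$. For some constant $b>0$ and all large $i$, it satisfies
\begin{equation*}
    L\cdot\Xi_i=\deg C_i,\qquad M\cdot\Xi_i\le\frac\delta3\deg C_i,\qquad\hdeg\Xi_i\le b\deg C_i.
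\end{equation*}
Here the second inequality comes from $M^n\cdot Y_i=(n(\mu-a)+o(1))\deg C_i$. By linearity, some component $C_i'$ of $\Xi_i$ satisfies
\begin{equation*}
    L\cdot C_i'>\frac1\delta M\cdot C_i'+\frac1{3b}\hdeg C_i'.
\end{equation*}
Both terms on the right are nonnegative. So $C_i'$ maps onto $C_i$, has height at most $3b$, and satisfies $\xi\cdot C_i'\le(a+\delta)L\cdot C_i'$. The limit degree of $\xi$ is at least $\mu$, because $\xi$ is a quotient of $\CE$.
\end{proof}

\begin{proposition}\label{flags}
For every $\delta>0$, there is a lift of $(C_i)$ to the bundle of full flags $0=\CE_0\subset\dots\subset\CE_n=\CE$ on which the limit degree of $\CE_j/\CE_{j-1}$ is within $\delta$ of $\mu_j$ for every $j$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $\mu_r>\mu_{r+1}$ for some $r$, we lift by Lemma \ref{gap}, and then apply the induction hypothesis to the subbundle and to the quotient. Otherwise we lift by Lemma \ref{no gap} with $\delta/2$. The kernel of $\CE\to\xi$ has all limit slopes at most $\mu$, and their sum is at least $(n-1)\mu-\delta/2$. So they are within $\delta/2$ of $\mu$, and we apply the induction hypothesis to the kernel.
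\end{proof}

\section{A sieve for curves}\label{Sieve}
In this section we give a criterion for a generic sequence of curves to have unbounded height. Its hypotheses on the curves are purely numerical. In particular, we assume nothing about their reductions or about the ramification of their fields of definition.

\subsection{Statement of the criterion}
Let $k$ be a number field, and let $W\subset\BP^N_k$ be a geometrically integral projective variety of dimension $d\ge1$. Denote by $\CW$ its closure in $\BP^N_{\CO_k}$, and put $L=\CO(1)$. For a prime $\fp$ of $k$, we write $p$ for its residue characteristic and $\CW_\fp$ for the fiber.

\begin{proposition}\label{sieve}
Let $(C_i)$ be a generic sequence of curves in $W_{\Qb}$. Let $\CP$ be a set of primes of $k$, unramified over $\QQ$, such that each $\CW_\fp$ is integral and
\begin{equation*}
    \sum_{\fp\in\CP}\frac{\log N\fp}{p}=\infty.
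\end{equation*}
Suppose that there are a positive integer $c$, a real number $\kappa>0$, and for each $\fp\in\CP$ a line bundle $M_\fp$ on $\CW\otimes\CO_{k,(\fp)}$, such that:
\begin{enumerate}[(1)]
    \item $M_\fp$ has a nonzero section $\sigma_\fp$ on $\CW_\fp$;
    \item $M_\fp\otimes L^c$ and $L^{cp}\otimes M_\fp^{-1}$ are globally generated on $\CW_\fp$;
    \item for each $\fp$, we have $M_\fp\cdot C_i\le-\kappa\deg C_i$ for all large $i$.
\end{enumerate}
Then $h(C_i)\to\infty$.
\end{proposition}

\subsection{Proof of the criterion}
\begin{proof}
By (1) and (2), there is an effective divisor $Z_\fp$ on $\CW_\fp$ of class $L^{cp}$ which contains $\div\,\sigma_\fp$. Denote by $\CI_\fp$ its ideal sheaf in $\CW$. Fix a finite subset $\CP_0\subset\CP$ and a number $0<\epsilon\le1/2c$, and put
\begin{equation*}
    \Lambda=\sum_{\fp\in\CP_0}\frac{\log N\fp}{p}.
\end{equation*}

\textbf{Step 1. An auxiliary form:} Let $t$ be a large integer, $m_\fp=\lfloor\epsilon t/p\rfloor$, and let $R$ be the Hilbert polynomial of $W$. The ideal $\CI_\fp$ is locally generated by a regular sequence consisting of $p$ and a lift of an equation of $Z_\fp$. Hence $L^t\otimes\CO_\CW/\CI_\fp^{m_\fp}$ has a filtration with at most $m_\fp^2$ graded pieces, each of the form $L^u|_{Z_\fp}$ with $t/2\le u\le t$. For large $t$,
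\begin{equation*}
    h^0(Z_\fp,L^u)=R(u)-R(u-cp)\le\frac{2cdpR(t)}{t}.
\end{equation*}
Therefore
\begin{equation*}
    \sum_{\fp\in\CP_0}\log\#H^0(\CW,L^t\otimes\CO_\CW/\CI_\fp^{m_\fp})\le2cd\epsilon^2\Lambda\, tR(t).
\end{equation*}
Choose $R(t)$ monomials of degree $t$ which are linearly independent on $W$. By the pigeonhole principle, some nonzero integral combination $s$ of them lies in $\CI_\fp^{m_\fp}$ for every $\fp\in\CP_0$, and has coefficients of absolute value at most $\exp(2cd\epsilon^2\Lambda t)$. Thus
\begin{equation}\label{cost}
    \log\sup\|s\|\le2cd\epsilon^2\Lambda t+\log R(t).
\end{equation}

\textbf{Step 2. A local inequality:} Take $i$ so large that $s$ does not vanish on $C=C_i$, and that (3) holds for all $\fp\in\CP_0$. Let $k'\supset k$ be a field of definition of $C$. Choose a regular projective model $\mathcal C$ over $\CO_{k'}$ of the normalization of $C$, with a morphism to $\CW$.

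Fix $\fp\in\CP_0$ and a place $v\mid\fp$ of $k'$. Write $\Phi_v=\sum a_\Theta\Theta$ for the part of the divisor of $p$ over $v$, where $\Theta$ runs over the components of the fiber. For a local lift $\tilde\sigma$ of $\sigma_\fp$ to a section of $M_\fp$, put
\begin{equation*}
    b_\Theta=\min(a_\Theta,\ord_\Theta\tilde\sigma),\qquad\Delta_v=\sum b_\Theta\Theta.
\end{equation*}
This does not depend on the lifts, since two lifts differ by a multiple of $p$.

The lifts are local sections of $M_\fp(-\Delta_v)$ on $\mathcal C$. If $b_\Theta<a_\Theta$, their restrictions to $\Theta$ agree and are nonzero, so $(M_\fp-\Delta_v)\cdot\Theta\ge0$. It follows that
\begin{equation*}
    (M_\fp-\Delta_v)\cdot(\Phi_v-\Delta_v)\ge0.
\end{equation*}
Since $\Delta_v\cdot\Phi_v=0$ and $\Delta_v^2\le0$, we get $M_\fp\cdot\Phi_v\ge M_\fp\cdot\Delta_v$. The left side is at most $-\kappa L\cdot\Phi_v$ by (3), and the right side is at least $-cL\cdot\Delta_v$ by (2). Thus
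\begin{equation}\label{gain}
    L\cdot\Delta_v\ge\frac\kappa c\,L\cdot\Phi_v.
\end{equation}

\textbf{Step 3. The global inequality:} By construction, the divisor of $s$ on $\mathcal C$ contains $m_\fp\Delta_v$ for all $\fp\in\CP_0$ and $v\mid\fp$. Its remaining part is effective, so has nonnegative intersection with $\overline L$. With the usual logarithmic weights,
\begin{equation*}
    \sum_{v\mid\fp}L\cdot\Phi_v=[k':k]\deg C\cdot\log N\fp.
\end{equation*}
We now insert \eqref{cost} and \eqref{gain} in the formula
\begin{equation*}
    t\,\overline L^2\cdot\mathcal C=\overline L\cdot\div\,s-\int_{\mathcal C(\CC)}\log\|s\|\,c_1(\overline L),
\end{equation*}
and divide by $t[k':\QQ]\deg C$. Letting $i\to\infty$ and then $t\to\infty$, we obtain
\begin{equation*}
    \liminf_i h(C_i)\ge\Big(\frac{\kappa\epsilon}{c[k:\QQ]}-2cd\epsilon^2\Big)\Lambda.
\end{equation*}
The coefficient is positive for small $\epsilon$ and does not depend on $\CP_0$, while $\Lambda$ can be arbitrarily large.
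\end{proof}

\section{Ampleness of Hodge bundles}\label{Hodge}
In this section we prove that Hodge bundles are uniformly ample on sufficiently general curves of bounded height. We first state the result. Then we show that horizontal subspaces in characteristic $p$ are in general position, and apply the sieve.

\subsection{The setting}
Let $\CA_g$ be the moduli scheme of principally polarized abelian varieties of level $3$, and let $\overline\CA_g$ be a smooth projective toroidal compactification over $\ZZ[\zeta_3,1/3]$, as in \cite{FC}. It carries the canonical extension $\CH$ of the first de Rham cohomology of the universal family, with its Hodge subbundle $\omega$. The local monodromies at the boundary are unipotent.

In characteristic $p$, the Verschiebung extends to a surjection
\begin{equation}\label{Verschiebung}
    \CH\longrightarrow\Fr^*\omega
\end{equation}
on the whole compactification; see \cite[Section 5]{EG} or \cite[Section 6]{GK}. Here $\Fr$ is the absolute Frobenius. On the interior this map commutes with endomorphisms, and is horizontal for the Gauss--Manin connection and the canonical connection on a Frobenius pullback.

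\begin{assumption}\label{assumption}
We are given a smooth projective variety $S$ and a morphism $S\to\overline\CA_{g,\Qb}$ which is generically finite onto its image. The preimage $S^\circ$ of $\CA_g$ is the complement of a normal crossing divisor. A number field $K$ acts by quasi-endomorphisms on the abelian scheme $A\to S^\circ$. For each $\tau:K\to\Qb$, the $\tau$-eigenspace $\BH_\tau$ in its first cohomology has an algebraic monodromy group whose Lie algebra is simple and acts irreducibly.
\end{assumption}

The action of $K$ extends to the canonical extension, so $\CH=\bigoplus\CH_\tau$ and $\omega=\bigoplus\omega_\tau$ on $S$. All $\CH_\tau$ have the same rank, which we denote by $n$ in this section. We call $\tau$ \textit{indefinite} if $0<\rank\omega_\tau<n$. On a curve which meets $S^\circ$, each $\CH_\tau$ has degree zero and $\omega$ is nef \cite{Gri}. The line bundle $\det\omega$ is big on $S$.

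\begin{theorem}\label{ample}
Under Assumption \ref{assumption}, let $(C_i)$ be a bounded generic sequence of curves in $S$, and let $\tau$ be indefinite. Then
\begin{equation*}
    \liminf_i\frac{\mu_{\min}(\omega_\tau|_{C_i})}{\deg C_i}>0,
\end{equation*}
where $\mu_{\min}$ is the smallest slope on the normalization of $C_i$.
\end{theorem}

The bound on the height is necessary. Special curves in a Picard modular surface form a generic sequence, and on each of them the Hodge bundle of rank two has a quotient of degree zero.

\subsection{Horizontal subspaces in general position}
\begin{lemma}\label{complex position}
Let $G$ be a connected complex algebraic group with simple Lie algebra, and let $T$ be an irreducible representation of dimension $n$. Let $D,D'\subset T$ be subspaces of dimensions $m,r$ with $0<m,r<n$. Then $\dim(D\cap gD')<mr/n$ for some $g\in G$.
\end{lemma}
\begin{proof}
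Choose a compact form $G_c$ and an invariant Hermitian metric, and write $P_D$ for the orthogonal projection onto $D$. We have
\begin{equation*}
    \tr(P_DP_{gD'})\ge\dim(D\cap gD'),
\end{equation*}
and equality implies that the two projections commute. By Schur's lemma, the average of the left side over $G_c$ is $mr/n$. So if the lemma fails, $P_D$ commutes with $P_{gD'}$ for every $g\in G_c$.

Let $\mathcal B$ be the semisimple algebra generated by these $P_{gD'}$. The connected group $G_c$ normalizes $\mathcal B$ and fixes its central idempotents, so $\mathcal B$ is simple. Hence $T=T_1\otimes T_2$ with $\mathcal B=\End(T_1)$, and this is a tensor product of irreducible representations of the Lie algebra. Both factors have dimension greater than one, since $P_{D'}$ lies in $\mathcal B$ and $P_D$ lies in its commutant. Then $\End(T_1)$ and $\End(T_2)$ both contain the adjoint representation. So $\End(T)$ contains a nonscalar invariant, which contradicts Schur's lemma.
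\end{proof}

\begin{lemma}\label{mod p position}
Let $W$ be a geometrically integral variety over a number field, with an integral model $\CW$. On a smooth dense open subset of $W$, let $\CE$ be a bundle of rank $n$ with integrable connection, whose monodromy Lie algebra is simple and acts irreducibly. Let $\CE'\subset\CE$ be a subbundle of rank $r$, and let $0<m,r<n$. Then for all but finitely many $\fp$, every horizontal subspace $\CD$ of dimension $m$ of $\CE$ at the generic point of $\CW_\fp$ satisfies
\begin{equation*}
    \dim(\CD\cap\CE')<\frac{mr}{n}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $l=r+1-\lceil mr/n\rceil$. The inequality fails exactly when $\bigwedge^l\CE'\wedge\bigwedge^m\CD=0$. After shrinking $W$, finitely many iterated derivatives of sections of $\bigwedge^l\CE'$ span a horizontal subbundle $\CV\subset\bigwedge^l\CE$ containing $\bigwedge^l\CE'$. Its complex fibers are stable under the algebraic monodromy group. By Lemma \ref{complex position}, the closed subscheme
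\begin{equation*}
    \Big\{D\in\Gr_m(\CE):\ \CV\wedge{\textstyle\bigwedge^m}D=0\Big\}
\end{equation*}
is empty. It is therefore empty over a dense open subset of $\CW$, on which we may assume that $\CV$ is spanned by the same derivatives. This subset contains the generic point of $\CW_\fp$ for almost all $\fp$.

If $\CD$ is horizontal at such a point, so is the annihilator of $\bigwedge^m\CD$ in $\bigwedge^l\CE$. If this annihilator contained $\bigwedge^l\CE'$, it would contain $\CV$, which is impossible.
\end{proof}

\subsection{Proof of the ampleness theorem}
\begin{proof}[Proof of Theorem \ref{ample}]
Suppose that the theorem fails. Passing to a subsequence, we may assume that all limit slopes below exist, and that exactly $q\ge1$ limit slopes of $\omega_\tau$ are zero. Since $\tau$ is indefinite, $q<n$. Put $m=n-q$.

\textbf{Step 1. Lifting the curves:} As $\det\omega$ is big and $(C_i)$ is generic, $\omega$ has positive limit degree. Choose $\tau'$ such that $\omega_{\tau'}$ has positive limit degree. The limit slopes $w_1\ge\dots\ge w_n$ of $\CH_{\tau'}$ then satisfy
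\begin{equation*}
    w_1+\dots+w_n=0,\qquad w:=w_1-w_n>0.
\end{equation*}
By Lemma \ref{gap}, we can lift the curves to the bundle of rank $q$ quotients $\omega_\tau\to\CQ$ so that $\CQ$ has limit degree zero. If $q=\rank\omega_\tau$, no lifting is needed. By Proposition \ref{flags}, we can lift further to the bundle of full flags $\CE_\bullet$ in $\CH_{\tau'}$, so that $\CE_j/\CE_{j-1}$ has limit degree within $w/2n^2$ of $w_j$.

Pass to a subsequence of the lifts $C_i'$ which is generic in a closed subvariety $W$. Then $W$ dominates $S$. So the monodromy of $\BH_{\tau'}$ over a dense open subset of $W$ has finite index in the original one, and has the same Lie algebra.

\textbf{Step 2. Choice of primes:} Let $k$ be a finite Galois extension of $\QQ$ over which all these data are defined, and which contains the images of $K$. Let $\CW$ be the closure of $W$ in a projective space over $\CO_k$. All the data extend to $\CW$ away from finitely many primes. Choose $\phi\in\mathrm{Gal}(k/\QQ)$ with $\phi\circ\tau=\tau'$. Let $\CP$ be the set of primes with arithmetic Frobenius $\phi$, from which we remove finitely many primes as needed. By the Chebotarev density theorem, $\sum_{\fp\in\CP}p^{-1}\log N\fp=\infty$.

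For $\fp\in\CP$, the bundle $\Fr^*\omega_\tau$ is the $\tau'$-eigenspace of $\Fr^*\omega$. So \eqref{Verschiebung} gives a surjection
\begin{equation}\label{surjection}
    \CH_{\tau'}\longrightarrow\Fr^*\omega_\tau\longrightarrow\Fr^*\CQ
\end{equation}
on $\CW_\fp$. Its kernel $\CD$ has rank $m$, is generically horizontal, and satisfies
\begin{equation*}
    \det\CD=\det\CH_{\tau'}\otimes(\det\CQ)^{-p}.
\end{equation*}

\textbf{Step 3. The line bundles:} Let $I\subset\{1,\dots,n\}$ be the set of $j$ with $\CD\cap\CE_j\ne\CD\cap\CE_{j-1}$ at the generic point of $\CW_\fp$. Define
\begin{equation*}
    N_I=\bigotimes_{j\in I}\CE_j/\CE_{j-1},\qquad M_\fp=N_I\otimes(\det\CH_{\tau'})^{-1}\otimes(\det\CQ)^p.
\end{equation*}
We check the three conditions of Proposition \ref{sieve}.

For (1), choose a total order on the $m$-element subsets of $\{1,\dots,n\}$ which refines the componentwise order. It gives a filtration of $\bigwedge^m\CH_{\tau'}$ by subbundles with graded pieces $N_J$. At the generic point, $\det\CD$ lies in the step indexed by $I$ and has nonzero image in $N_I$. Since $\CW_\fp$ is integral, it lies in that step everywhere. The resulting map $\det\CD\to N_I$ is a nonzero section of $M_\fp$ on $\CW_\fp$.

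For (2), by \eqref{surjection}, the restriction of $M_\fp$ to $\CW_\fp$ is a quotient of
\begin{equation*}
    N_I\otimes(\det\CH_{\tau'})^{-1}\otimes{\textstyle\bigwedge^q}\CH_{\tau'}.
\end{equation*}
This is one of finitely many bundles independent of $\fp$. So $M_\fp\otimes L^c$ is globally generated on $\CW_\fp$ for some $c$ independent of $\fp$. After increasing $c$, the same holds for $L^{cp}\otimes M_\fp^{-1}$, directly from the definition of $M_\fp$.

For (3), put $i_r=\#(I\cap[1,r])=\dim(\CD\cap\CE_r)$. Lemma \ref{mod p position} gives $i_r\le(mr-1)/n$ for $0<r<n$. Hence
\begin{equation*}
    \sum_{j\in I}w_j=mw_n+\sum_{r=1}^{n-1}(w_r-w_{r+1})i_r\le\frac mn\sum_{j=1}^nw_j-\frac wn=-\frac wn.
\end{equation*}
Since $\CH_{\tau'}$ and $\CQ$ have limit degree zero, the limit degree of $M_\fp$ is at most $-w/2n$. This bound is independent of $\fp$, which gives (3).

Proposition \ref{sieve} now shows that $h(C_i')\to\infty$. But lifts are bounded by definition, so we have a contradiction.
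\end{proof}

\section{Proof of the main theorems}\label{Proofs}
In this section we reduce an arbitrary abelian scheme to families satisfying Assumption \ref{assumption}, and then prove the statements of the introduction.

We use the following consequence of \cite[Proposition 1.13]{De2}. In a polarizable variation of Hodge structure over a smooth variety, the unitary part is a direct summand, and its Hodge decomposition is flat.

\subsection{Reduction to simple monodromy}
The construction in the next lemma is the twist by a CM field used in \cite[2.3.10]{De1}.

\begin{lemma}\label{reduction}
Let $\pi:A\to T$ be an abelian scheme over a variety. After replacing $T$ by a finite \'etale cover of a smooth dense open subset, $R^1\pi_*\CC$ is a direct sum of local systems, each of which is either unitary or of the form
\begin{equation*}
    \varphi^*\BH_\tau\otimes\BU.
\end{equation*}
Here $\BU$ is unitary, $\varphi:T\to S^\circ$ is dominant, and $\BH_\tau$ is an indefinite eigenspace for data satisfying Assumption \ref{assumption}. These data may depend on the summand.
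\end{lemma}
\begin{proof}
Let $G_1,\dots,G_s$ be the almost $\QQ$-simple factors of the simply connected cover of the derived generic Mumford--Tate group of $A$, with Hermitian symmetric domains $D_1,\dots,D_s$. For any sufficiently small congruence subgroups $\Gamma_j\subset G_j(\QQ)$, we may replace $T$ as in the statement so that the period map is a morphism
\begin{equation*}
    T\longrightarrow\prod_j\Gamma_j\backslash D_j
\end{equation*}
over $\Qb$, and $R^1\pi_*\CC$ comes from a rational representation of $\prod G_j$. The connected monodromy group is normal in the derived Mumford--Tate group \cite{And}. So the monodromy in each $G_j$ is trivial or Zariski dense.

An irreducible constituent of the complexified representation is a tensor product of irreducible representations of the simple factors of $\prod G_{j,\RR}$. The weights of the Hodge cocharacter on the constituent span an interval of length at most one. Each noncompact factor which acts nontrivially contributes at least one to this length. So there is at most one such factor. If there is none, or if its monodromy is trivial, the constituent is unitary.

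Otherwise the constituent is $V_1\otimes\BU$, where $\BU$ is unitary and $V_1$ is an irreducible representation of a noncompact real factor of some $G_j$ with dense monodromy. Each Galois conjugate of $V_1$ is also a tensor factor of a constituent. Hence it has two adjacent weights if it belongs to a noncompact factor, and one weight otherwise.

The group $G_{j,\RR}$ is an inner form of a compact group, so complex conjugation takes each of its representations to the dual. Hence the character field of $V_1$ is totally real or CM. A cyclotomic extension splits the Schur class. Thus $V_1$ has a model $V_K$ over a CM field $K$, with an invariant Hermitian form $\psi$. At each embedding of $K$, the Cartan involution shows that $\psi$ is definite on each weight space, with opposite signs if there are two.

Choose one embedding from each conjugate pair, and let $V_K\otimes_\QQ\RR$ be the sum of the corresponding complex spaces. For $x\in D_j$, define a new complex structure on it, acting by $i$ on each higher or only weight space and by $-i$ on each lower one. It is polarized by $\tr_{K/\QQ}(\alpha\psi)$, for a purely imaginary $\alpha\in K$ with suitable signs. For small $\Gamma_j$ we obtain a finite morphism of connected Shimura varieties $\Gamma_j\backslash D_j\to\CA_g$, defined over $\Qb$. The field $K$ acts on the resulting abelian scheme, and the eigenspaces are the conjugates of $V_1$.

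Finally, let $S$ be a smooth projective model of the closure of the image of $T$ in $\Gamma_j\backslash D_j$, chosen to map to $\overline\CA_g$ with normal crossing boundary. Its monodromy is dense in $G_j$, so Assumption \ref{assumption} holds. Shrinking $T$ gives $\varphi$.
\end{proof}

\subsection{Families of abelian varieties}
\begin{proof}[Proof of Theorem \ref{main abelian}]
If $Y$ is a point, then $U(Y)=H$. If $\dim Y\ge2$, the fundamental group of a general hyperplane section of $Y^{\mathrm{sm}}$ surjects onto that of $Y^{\mathrm{sm}}$, by the Lefschetz theorem \cite[Part II]{GM}. We can take the hyperplane to be cyclotomic, so that the height increases by a bounded amount, by (H1). Thus it suffices to treat curves.

Suppose that $(C_i)$ is a bounded sequence of curves whose unitary parts are pairwise inequivalent. We may assume that it is generic in a subvariety $T\subset X$. Apply Lemma \ref{reduction} to $A|_T$, and lift the curves to the cover. The sequence remains bounded and generic, and the unitary parts do not change. We claim that, for large $i$, the unitary part on $C_i$ of each summand in Lemma \ref{reduction} is either zero or the whole summand. This leaves finitely many possibilities for $U(C_i)$, which is a contradiction.

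The claim is clear for unitary summands. The unitary part of $\varphi^*\BH_\tau\otimes\BU$ is the unitary part of $\varphi^*\BH_\tau$ tensored with $\BU$. If $\varphi$ contracts $C_i$, this is the whole summand. If infinitely many $C_i$ are not contracted, the closures $C_i'$ of their images form a bounded generic sequence in $S$.

Suppose that $\BH_\tau$ has a nonzero unitary part on $C_i'$. Then it or its complex conjugate has a nonzero piece of type $(1,0)$. This gives a flat unitary direct summand of $\omega_\tau$ or $\omega_{\bar\tau}$ on the open part of the normalization of $C_i'$. Its local monodromies are both unipotent and unitary, hence trivial. So it extends to a direct summand of degree zero. Both $\tau$ and $\bar\tau$ are indefinite, and Theorem \ref{ample} excludes this for large $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed part}]
A rational vector with bounded orbit has finite orbit. By the theorem of the fixed part, the rational vectors in $U(Y)$ form the cohomology of the isotrivial part of $A|_Y$. The degree of this part depends only on the $\Gamma$-orbit of that subspace, which proves (1).

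For (2), let $V$ be the Hermitian space. After raising the level, each connected component carries an abelian scheme whose rational first cohomology is the local system $V$. A component $Y$ of a special cycle is the image of the symmetric domain of $\mathrm{SU}(V_0^\perp)$, for a totally positive subspace $V_0\subset V$. If $\dim Y\ge1$, the Borel density theorem shows that the connected monodromy group of $Y$ is $\mathrm{Res}_{F/\QQ}\mathrm{SU}(V_0^\perp)$. So $U(Y)\cap V=V_0$, and the orbit of $U(Y)$ determines $Y$.
\end{proof}

\subsection{Unitary Shimura varieties}
\begin{proof}[Proof of Theorem \ref{main}]
Boundedness and special closures are compatible with finite covers given by change of level. So we may assume that $\Gamma$ is a small torsion-free congruence subgroup of $\mathrm{SU}(V)$. Then $X$ carries an abelian scheme whose first cohomology contains $V_\iota$ as a direct summand, with Hodge decomposition $V_\iota=z\oplus z^\perp$ at $z\in\BB$.

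Let $\dim Y\ge1$, let $\widetilde Y\subset\BB$ be a connected component of the preimage of $Y^{\mathrm{sm}}$, and let $V_Y\subset V_\iota$ be the span of the lines $z\in\widetilde Y$. We claim that
\begin{equation}\label{span}
    U(Y)\cap V_\iota=V_Y^\perp.
\end{equation}
The right side is positive definite and stable under monodromy, so it lies in the left side. Conversely, the left side is the sum of its intersections with $z$ and $z^\perp$, and these do not depend on $z\in\widetilde Y$. Since $z$ is not constant, the first intersection is zero. So the left side is orthogonal to every $z\in\widetilde Y$, which proves \eqref{span}.

By Theorem \ref{main abelian} and \eqref{span}, the spaces $V_Y$ with $h(Y)\le B$ form finitely many $\Gamma$-orbits. Now the preimage in $\BB$ of a special subvariety is a locally finite union of linear subballs. Hence a special subvariety contains $Y$ if and only if it contains the image of $\BB\cap\BP(V_Y)$. Thus $\langle Y\rangle$ depends only on the orbit of $V_Y$.
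\end{proof}

\begin{proof}[Proof of Corollary \ref{Northcott}]
Part (1) is the case $Y=\langle Y\rangle$ of Theorem \ref{main}. For (2), we may assume $B\ge0$. Let $Y$ be a positive-dimensional component of the Zariski closure of the set of points of $Z$ of height at most $B$. By (H2), $h(Y)\le(n+1)B$. So $Y\subset\langle Y\rangle\subset Z$ with $\langle Y\rangle\in\CF_{(n+1)B}$, and we can take $\CF=\CF_{(n+1)B}$.
\end{proof}

\end{document}
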